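\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\co}{\colon\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof that the Chern character of a tiling space need not be integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Rosenberg and Trevi\~no showed, by a machine computation of cup
products, that the Chern character of a four-dimensional cubical
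substitution tiling space can fail to be an integral isomorphism. We give
a short proof that needs no computation. To each finite connected
simplicial complex $X$ of dimension at most $d$ we attach a primitive
aperiodic cubical substitution in dimension $d$, whose tiling space has
the cohomology ring of $X$ as a retract of its own. Taking $X=\bC\bP^2$
gives the theorem in a stronger form: the Chern character is not integral
\emph{even modulo torsion}.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the Chern character of the tiling space $\Omega$ of a
primitive substitution on colored unit cubes in $\bR^d$. The definitions,
and the few standard facts we use, are collected in section
\ref{sec:background}.

Interest in this map comes from Bellissard's gap-labeling conjecture
\cite{Bel}, which predicts that the spectral gaps of a quasi-crystal are
labeled by integer combinations of patch frequencies. The labels are traces
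of $K$-theory classes and the frequencies come from
$\check H^d(\Omega;\bZ)$. The two are linked by the top component
$\ch_d\co K^{-d}(\Omega)\to\check H^d(\Omega;\bQ)$ of the Chern character,
and the proofs offered in \cite{BBG,BO,KP} need this map to take integral
values (see \cite[\S9]{ADRS}). Benameur and Mathai \cite{BM} verified
integrality for principal solenoidal tori, and left it open for mapping
tori of general minimal Cantor $\bZ^d$-systems.

The main result of Liu, Rosenberg and Trevi\~no \cite[\S4]{LRT} is that
there is a cubical substitution in dimension four whose Chern character
does not come from an integral isomorphism. They write down a rule and
compute by machine in a complex with $1120$ four-cells. This produces a
class in $\check H^2$ whose square has component $2$ in a summand $\bZ/4$
of $\check H^4$, and so cannot be halved uniquely. As they point out, the
obstruction is torsion; see also the account in \cite[\S1.2]{Mat}. We know
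of no other proof.

Our aim is to prove their theorem by hand. Instead of choosing a rule and
computing its cohomology, we choose the cohomology first. The results are:
\begin{enumerate}
\item The cohomology ring of any finite connected complex $X$ with
  $1\le\dim X\le d$ is a retract of that of a primitive aperiodic cubical
  substitution tiling space in dimension $d$ (Theorem \ref{thm:retract}).
\item In dimension four, such a space can carry a line bundle whose Chern
  character is not the image of \emph{any} integral class (Theorem
  \ref{thm:main}). This implies the theorem of \cite{LRT}. The torsion
  phenomena found there, and examples in every dimension $d\ge4$, also
  follow from (1) (section \ref{subsec:more}).
\end{enumerate}

The colors of our tiles are the vertices of $X$, and tiles that touch have
colors lying in one simplex. Averaging the colors near the origin then maps
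$\Omega$ to $X$. In the other direction, sliding a window over certain fixed
points of the substitution maps $X$ into every approximant of $\Omega$, and
the composite is homotopic to the identity.

The plan of detecting the failure by a cup square is taken from \cite{LRT}.
The approximants are those of Barge, Diamond, Hunton and Sadun \cite{BDHS},
which extend a construction of G\"ahler. That the arrangements of tiles
around a vertex can contribute cohomology of their own was shown in
\cite{BD,BDHS}. What we add is a way to make these arrangements carry a
prescribed complex.

The price of the simpler proof is size: our rules have many more colors and
a much larger expansion than those of \cite{LRT}. Like theirs, our examples
leave the gap-labeling conjecture itself open (section \ref{subsec:gaps}).

\section{Tiling spaces and their approximants}
\label{sec:background}

Here we fix notation; \cite{AP,Sad} are general references.

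\subsection{Cubical substitutions}
Fix a finite set of \textbf{colors}. A \textbf{tile} is a translate of
$[0,1]^d$ together with a color. A \textbf{tiling} is a coloring of the
cubes of some translate of the unit grid in $\bR^d$, and a \textbf{patch}
is a finite part of a tiling.

A \textbf{cubical substitution} $\varsigma$ with expansion $\lambda\ge2$
assigns to each color $a$ a coloring $\varsigma(a)$ of the unit cubes of
$[0,\lambda]^d$. It acts on a patch or tiling by dilating it by $\lambda$
about the origin and replacing each enlarged tile of color $a$ by a copy of
$\varsigma(a)$. The old tile is the \textbf{parent} of the tiles in this
copy. The substitution is \textbf{primitive} if, for some $n$, every
$\varsigma^n(a)$ contains all the colors.

The \textbf{tiling space} $\Omega$ consists of the tilings each of whose
patches occurs, up to translation, in some $\varsigma^n(a)$. Two tilings are
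close if they agree on a large ball after a small translation. When
$\varsigma$ is primitive, $\Omega$ is a compact metric space in which every
translation orbit is dense. We call $\varsigma$ \textbf{aperiodic} if no
tiling in $\Omega$ has a nonzero period.

\subsection{Topological invariants}
For $r>0$ let $W_r=(-r,r)^d$. Following \cite[\S3]{BDHS}, let
$\pi_r\co\Omega\to\Gamma_r$ be the quotient map that identifies two tilings
when they have the same tiles meeting the window $W_r$. This relation is
closed, because a tile that meets an open set still meets it after a small
translation. So $\Gamma_r$ is compact Hausdorff. For $r'\ge r$ there is a
forgetful map $\Gamma_{r'}\to\Gamma_r$. The map
$\Omega\to\varprojlim\Gamma_r$ is injective since the windows exhaust
$\bR^d$, and surjective by compactness, so it is a homeomorphism. \v Cech
cohomology turns inverse limits of compact Hausdorff spaces into direct
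limits \cite[Chapter X]{ES}. Thus, for any coefficient ring $R$,
\begin{equation}
\label{eqn:limit}
\check H^*(\Omega;R)=\varinjlim_r\check H^*(\Gamma_r;R).
\end{equation}

A class in $\check H^*(\Omega;\bQ)$ is \textbf{integral} if it lies in the
image of $\check H^*(\Omega;\bZ)$. The Chern character of a line bundle $L$
is $\exp c_1(L)$, so its component in degree four is
$\ch_4[L]=\frac12c_1(L)^2$.

\section{Cubical substitutions from simplicial complexes}
\label{sec:construction}

In this section we prove the following.

\begin{theorem}
\label{thm:retract}
Let $X$ be a finite connected simplicial complex with $1\le\dim X\le d$.
There are a primitive aperiodic cubical substitution in dimension $d$, with
tiling space $\Omega$, a continuous map $f\co\Omega\to X$, and graded ring
homomorphisms
\[
\rho\co\check H^*(\Omega;R)\to H^*(X;R),
\]
natural in the coefficient ring $R$, such that $\rho\circ f^*=\id$.
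\end{theorem}

Replace $X$ by its barycentric subdivision. Each vertex then has a
\textbf{type} in $\{0,\dots,d\}$, namely the dimension of the simplex whose
barycenter it is, and the vertices of any simplex have distinct types. The
\textbf{carrier} of a point of $X$ is the smallest simplex containing it.

\subsection{The substitution rule}
The colors are the vertices of $X$. Call a patch or tiling
\textbf{compatible} if, whenever some of its tiles have a point in common,
their colors are vertices of one simplex. A \textbf{block} is a compatible
coloring of the $2^d$ unit cubes of $[-1,1]^d$, that is, a coloring by
vertices of a single simplex.

\begin{definition}
List the blocks as $B_1,\dots,B_N$. Put $\lambda=4N$, and let
$C_k=[4k-4,4k]^d$ for $1\le k\le N$; these are subcubes of $[0,\lambda]^d$.
To form $\varsigma(a)$, \textbf{plant} a copy of $B_k$ in the middle of
$C_k$ for each $k$ such that $a$ is one of the colors of $B_k$. Give all
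remaining tiles the color $a$.
\end{definition}

\begin{lemma}
\label{lem:rule}
The rule $\varsigma$ has the following properties.
\begin{enumerate}
\item It is primitive.
\item Every tiling in $\Omega$ is compatible.
\item Every block $B$ extends to a tiling $\cT_B\in\Omega$ whose restriction
  to each orthant depends only on the color of $B$ in that orthant.
\item It is aperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b$ is equal or adjacent to $a$ in $X$, some block uses exactly the
colors $a$ and $b$, so $b$ occurs in $\varsigma(a)$. Hence $\varsigma^n(a)$
contains every color within $n$ edges of $a$, and $X$ is connected.

(2) It suffices to show that $\varsigma(P)$ is compatible when $P$ is. Let
$y$ be a point of $\varsigma(P)$. If $y$ lies in a planted copy of $B_k$,
the tiles through $y$ lie in the surrounding copy of $C_k$, where every color
is a color of $B_k$. Otherwise each tile through $y$ has the color of its
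parent, and these parents all contain $y/\lambda$.

(3) The corner tiles of $\varsigma(a)$ have color $a$, so
$B\subset\varsigma(B)\subset\varsigma^2(B)\subset\cdots$. Let $\cT_B$ be the
union. If $a$ is a color of $B$, then $\varsigma^n(B)$ occurs in
$\varsigma^{n+1}(a)$, so $\cT_B\in\Omega$. The tiles in an orthant all
descend from the tile of $B$ in that orthant.

(4) Choose an edge $ab$ of $X$. Let $B$ be the block of constant color $a$,
and let $B'$ be obtained from it by recoloring one tile $b$. Then $\cT_B$ and
$\cT_{B'}$ differ on that tile and agree outside its orthant. If one tiling
in $\Omega$ had a period $w\ne0$, all would, since its orbit is dense. Then
$\cT_B$ and $\cT_{B'}$ would differ on the translates of that tile by every
$nw$, $n\in\bZ$. But these translates do not fit in one orthant.
\end{proof}

\subsection{From tilings to the complex}
For $\cT\in\Omega$, let $m_a(\cT)$ be the volume of the part of the unit cube
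$W_{1/2}$ that has color $a$. The tiles meeting $W_{1/2}$ have a common
point, since an open interval of length one meets at most two intervals of a
unit grid, and these are adjacent. By Lemma \ref{lem:rule}(2), the $m_a(\cT)$
are therefore the barycentric coordinates of a point
\[
f(\cT)=\sum_a m_a(\cT)\,a\in X.
\]
The map $f$ is continuous and depends only on the tiles meeting $W_{1/2}$.
So $f=\bar f\circ\pi_{1/2}$ for a continuous map
$\bar f\co\Gamma_{1/2}\to X$.

\subsection{From the complex to the approximants}
Divide $\bR^d$ into $d+1$ regions, one for each type:
\[
Q_0=\{y: y_1,\dots,y_d\le0\},\qquad
Q_i=\{y: y_1,\dots,y_{i-1}\le0\le y_i\}\quad(1\le i\le d).
\]
Each orthant lies in exactly one of them. For a simplex $\sigma$ of $X$, let
$B_\sigma$ be the block colored on $Q_i$ by the type $i$ vertex of $\sigma$,
or by an arbitrarily chosen vertex of $\sigma$ if there is none of type $i$.
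For instance, if $d=2$ and $\sigma$ has vertices $v_0,v_1,v_2$ of types
$0,1,2$, then
\[
B_\sigma=\begin{array}{|c|c|}\hline v_2&v_1\\ \hline v_0&v_1\\ \hline\end{array}\ .
\]
Write $\cT_\sigma=\cT_{B_\sigma}$. By Lemma \ref{lem:rule}(3),
\begin{equation}
\label{eqn:agree}
\text{if $\sigma$ and $\sigma'$ share a vertex of type $i$, then
$\cT_\sigma$ and $\cT_{\sigma'}$ agree on $Q_i$.}
\end{equation}

For $p\in X$, let $t_i(p)$ be the sum of the barycentric coordinates of $p$
at the vertices of type $i$. It is positive exactly when the carrier of $p$
has a vertex of type $i$. Define a continuous map $s\co X\to[-1,1]^d$ by
\[
s_i(p)=\frac{2\,t_i(p)}{\max\{t_0(p),\dots,t_d(p)\}}-1\qquad(1\le i\le d).
\]

\begin{lemma}
\label{lem:window}
If $u\ge r$ and $t_i(p)=0$, then the window $u\,s(p)+W_r$ misses $Q_i$.
\end{lemma}

\begin{proof}
If $i\ge1$, then $s_i(p)=-1$, so the window lies in $\{y_i<0\}$. If $i=0$,
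the maximum is attained at some $j\ge1$. Then $s_j(p)=1$, so the window lies
in $\{y_j>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
For $u\ge r>0$, define $g_{r,u}\co X\to\Gamma_r$ by
\[
g_{r,u}(p)=\pi_r\bigl(\cT_\sigma-u\,s(p)\bigr),
\qquad\text{$\sigma$ any simplex containing $p$.}
\]
The right side depends only on $u\,s(p)$ and on the tiles of $\cT_\sigma$
that meet $u\,s(p)+W_r$. By Lemma \ref{lem:window}, each such tile lies in a
region $Q_i$ for which the carrier of $p$ has a vertex of type $i$. That
vertex belongs to every simplex containing $p$, so by \eqref{eqn:agree} the
choice of $\sigma$ does not matter.

The formula is continuous in $(p,u)$ on each $\sigma\times[r,\infty)$, and
hence on $X\times[r,\infty)$. Thus the homotopy class of $g_{r,u}$ is
independent of $u$. Write $g_r^*$ for the induced map on cohomology. For
$r'\ge r$, the composite of $g_{r',r'}$ with the forgetful map
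$\Gamma_{r'}\to\Gamma_r$ is $g_{r,r'}$. So by \eqref{eqn:limit} the maps
$g_r^*$ assemble into a graded ring homomorphism $\rho$, natural in $R$, with
$\rho\circ\pi_r^*=g_r^*$ for all $r$.

Finally, let $g=g_{1/2,1/2}$, let $p\in X$, and let $\sigma$ be the carrier of
$p$. The window $\frac12s(p)+W_{1/2}$ lies in $(-1,1)^d$, so it meets only
tiles of $B_\sigma$. Their colors are vertices of $\sigma$, and therefore
$\bar f(g(p))\in\sigma$. The straight-line homotopy now gives
$\bar f\circ g\simeq\id_X$, and
\[
\rho\circ f^*=\rho\circ\pi_{1/2}^*\circ\bar f^*=g^*\circ\bar f^*=\id.
\qedhere
\]
\end{proof}

\section{Failure of integrality in dimension four}
\label{sec:failure}

\subsection{The example}
We can now deduce the main theorem.

\begin{theorem}
\label{thm:main}
There are a primitive aperiodic cubical substitution in dimension four and a
line bundle $L$ on its tiling space $\Omega$ with the following properties.
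The square of $x=c_1(L)$ is not divisible by $2$ in $\check H^4(\Omega;\bZ)$,
even modulo torsion, and $\ch_4[L]$ is not integral. In particular, $\ch_4$
does not factor through $\check H^4(\Omega;\bZ)$, and the Chern character is
not induced by an isomorphism between $K$-theory and integral cohomology.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:retract} with $d=4$ to a triangulation $X$ of
$\bC\bP^2$. Let $E$ be the hyperplane bundle and $h=c_1(E)$, so that $h^2$
generates $H^4(X;\bZ)\cong\bZ$. Put $L=f^*E$. Then $\rho(x^2)=h^2$. Since
$\rho$ kills torsion, $x^2$ is not divisible by $2$ modulo torsion. If
$\ch_4[L]=\frac12x^2$ were the image of an integral class $z$, then
$\frac12h^2$ would be the image of the integral class $\rho(z)$, which is
impossible.
\end{proof}

The nine-vertex triangulation of $\bC\bP^2$ \cite{KB} has $255$ simplices, so
it yields an explicit rule on $255$ colors. Note also that $\Omega$ is the
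mapping torus of a free minimal $\bZ^4$-action on a Cantor set, namely the set
of tilings with a vertex at the origin. Thus the integrality hypothesis (IH)
of \cite[\S3]{BM} fails as stated there, inside rational cohomology.

\subsection{Further examples}
\label{subsec:more}
A finite CW complex is homotopy equivalent to a finite simplicial complex of
the same dimension \cite[Theorem 2C.5]{Hat}, so Theorem \ref{thm:retract}
applies to CW complexes as well.

\begin{example}[Higher dimensions]
For $d>4$, let $X$ be the $(d-4)$-fold suspension of $\bC\bP^2$. The Chern
character commutes with suspension, so there is $\xi\in K^{-d}(X)$ for which
$\ch_d\,\xi$ is half a generator of $H^d(X;\bZ)$. Applying $\rho$ as above
shows that $\ch_d(f^*\xi)$ is not integral.
\end{example}

\begin{example}[Torsion]
The two kinds of behavior observed in \cite[\S4.1]{LRT} can be reproduced.
First, attach a $4$-cell to $S^2\vee S^3$ by $2\eta+4\iota$, where $\eta$ is
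the Hopf map and $\iota$ is the inclusion of $S^3$. Then $H^2=\bZ$ and
$H^4=\bZ/4$. Collapsing $S^3$ leaves a complex of Hopf invariant $2$, so a
generator of $H^2$ squares to $2\in\bZ/4$.

Second, attach a $4$-cell to $\bR\bP^3$ by twice the class of the covering map
$S^3\to\bR\bP^3$. Then $H^2=\bZ/2$ and $H^4=\bZ/4$. The identity of
$\bR\bP^3$ extends to a map into $\bR\bP^4$ of degree $2$ on the top cell, so
the generator of $H^2$ again squares to $2\in\bZ/4$. In each case the ring
splits off from that of a four-dimensional tiling space.
\end{example}

\subsection{Consequences for gap labeling}
\label{subsec:gaps}
For free Cantor $\bZ^4$-systems, gap labeling is known up to a factor of two
\cite{Mat}. One might hope that the class $\frac12x^2$ realizes this factor,
but it does not. Let $C_\mu\co\check H^d(\Omega;\bQ)\to\bR$ be the
Ruelle--Sullivan map, which takes the mean of a cocycle per unit volume. It
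satisfies $C_\mu\circ\varsigma^*=\lambda^dC_\mu$. So $C_\mu$ vanishes on the
image of $f^*$, provided that $f\circ\varsigma\simeq f$.

To check this, let $f'(\cT)$ be the average of the colors of $\cT$ over the
smaller window $W_{1/(2\lambda)}$. It lies in the carrier of $f(\cT)$. If
$W_{1/2}$ meets no planted block of $\varsigma(\cT)$, then
$f(\varsigma(\cT))=f'(\cT)$. If it meets a planted copy of $B_k$, then both
points lie in the simplex spanned by the colors of $B_k$. Straight-line
homotopies give $f\circ\varsigma\simeq f'\simeq f$.

\begin{remark}
The results of \cite{LRT} on planar cup products and on equivariant gap
labeling are separate from their main theorem, and we do not reprove them. We
note only that the topological input to the equivariant counterexample
\cite[Theorem 2.1]{LRT} also has a direct proof. That input is the
non-integrality of $\ch_4$ on the symmetric square $S$ of $\bT^2$. Let $F$ be
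a line bundle of degree one on $\bT^2$. The swap of factors acts trivially on
the fibers of $F\boxtimes F$ over the diagonal, so this bundle descends to
$S$. The square of its first Chern class evaluates to $2$ on $\bT^4$, and
$\bT^4\to S$ has degree $2$. Hence the square evaluates to $1$ on $S$.
\end{remark}

\end{document}
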